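\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label=\arabic*)}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{proposition}[corollary]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[corollary]{Definition}
\newtheorem{example}[corollary]{Example}
\theoremstyle{remark}
\newtheorem{remark}[corollary]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{{\mathbb R^d}}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\Oa}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\varkappa}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}

\title{A Freidlin--G\"artner formula for arbitrary dispersion kernels: linear and accelerated propagation in heterogeneous habitats}
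\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the region invaded by solutions of monostable equations with nonlocal dispersion on $\X$, with no assumption on the tails of the dispersion kernel. The tails may be light, heavy, heavy in some directions only, or irregular. The habitat may be periodic or almost periodic in space and time, and the competition may be nonlocal and violate the comparison principle. One Hopf--Lax formula covers all these cases. Its Lagrangian is that of the Freidlin--G\"artner theory, and its initial function is the logarithm of a Green potential $U$ of the initial condition. If the kernel has no exponential moments, the front is the level set $U=e^{-\la t}$, where $\la$ is the linear growth rate of the habitat. We prove this law without the KPP condition, and extend it to stationary ergodic habitats under a balance condition between opposite tails. The main tool is a substitute for Kesten's bound which needs no regularity of the tails.

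\textbf{Keywords:} nonlocal diffusion; monostable equation; acceleration; Freidlin--G\"artner formula; almost periodic media; random media; Kesten's bound

\textbf{2020 Mathematics Subject Classification:} 35B40, 35K57, 35B27, 45K05, 92D25
\end{abstract}

\section{Introduction}

The subject of this paper is the large-time behavior of bounded solutions $u\geq0$ of
\begin{equation}\label{eq:main}
\begin{cases}
\displaystyle \partial_t u(x,t)=\int_\X \ka(x,y,t)\,a(y)\,u(x-y,t)\,dy-m(x,t)u(x,t)-u(x,t)(Gu)(x,t),\\
u(x,0)=u_0(x),
\end{cases}
\end{equation}
where $x\in\X$, $d\geq1$. One may think of $u$ as a population density. The kernel $a$ describes the displacement of offspring, the rates $\ka$ and $m$ describe the \emph{habitat}, and $Gu$ is the density dependent part of the mortality. The rates are Borel functions, defined for all $t\in\R$.

Let $B_r(x)$ denote a closed ball, and $B_r:=B_r(0)$. We assume throughout that, for some $\rho>0$ and $K\geq1$,
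\begin{gather}
a\geq\rho\1_{B_\rho},\qquad \int_\X a(y)\,dy=1,\tag{A1}\label{A1}\\
K^{-1}\leq\ka\leq K,\qquad |m|\leq K.\tag{A2}\label{A2}
\end{gather}
Two more standing assumptions are formulated in Section~\ref{sec:assum}. Assumption \eqref{A3} normalizes $u\leq1$ and says that $Gu$ is small where $u$ is locally small. Assumption \eqref{A4} excludes arbitrarily thin spikes of $u_0$.

\begin{example}[Local reaction]\label{ex:local}
The equation $\partial_tu=a*u-u+f(x,t,u)$ has the form \eqref{eq:main} if $f(x,t,s)/s$ is bounded and converges uniformly to some $r(x,t)$ as $s\downarrow0$. Here $m=1-r$ and $Gu=r-f/u$, so $Gu\geq0$ is the KPP condition. The function $r$ may change sign.
\end{example}

\begin{example}[Nonlocal competition]\label{ex:nonlocal}
One may take $Gu=\ka^-(x,t)\,(a^-*u)$ with a bounded $\ka^-\geq0$ and $0\leq a^-\in L^1(\X)$, as long as the solution is bounded. We require no relation between $a^-$ and $a$, so the comparison principle may fail.
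\end{example}

Let $S(t,s)$ be the evolution operator of the linearized equation, that is, of \eqref{eq:main} with $G=0$. We set
\[
\hat a(p):=\int_\X a(y)e^{p\cdot y}dy,\qquad D:=\{p\in\X:\hat a(p)<\infty\},
\]
and, for $p\in D$ and $e_p(x):=e^{-p\cdot x}$,
\[
h_T(x,t;p):=\frac{(S(t,t-T)e_p)(x)}{e_p(x)},\qquad
\la:=\lim_{T\to\infty}\frac1T\log\sup_{x,t}h_T(x,t;0).
\]
The last limit exists by subadditivity. Our averaging assumption is that, for each $p\in D$,
\begin{equation}\tag{A5}\label{A5}
H(p):=\lim_{T\to\infty}\frac1T\log h_T(x,t;p)\quad\text{exists uniformly in $(x,t)$ and does not depend on $(x,t)$.}
\end{equation}
This holds for all continuous periodic habitats and, more generally, for all habitats which are almost periodic in $(x,t)$; see Proposition~\ref{prop:ap}. For constant rates, $H=\ka\hat a-m$. Under \eqref{A5}, $\la=H(0)$.

\begin{definition}\label{def:main}
\begin{enumerate}
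\item For $M>1$, the \emph{Green potential} of $u_0$ is
\begin{equation}\label{eq:U}
U_M:=\Bigl(1-\frac1M\Bigr)\sum_{n=0}^\infty M^{-n}\,a^{*n}*u_0 .
\end{equation}
We fix any $M\geq M_0:=25K^4$ and write $U:=U_M$. If $D=\{0\}$, any $M>1$ is allowed.
\item Under \eqref{A5}, we put $L(v):=\sup_{p\in D}\{p\cdot v-H(p)\}$ and, for $R>0$,
\begin{equation}\label{eq:Psi}
\Psi_R(x,t):=\sup_{|v|\leq R}\bigl\{\log U(x-tv)-tL(v)\bigr\}.
\end{equation}
\end{enumerate}
\end{definition}

Thus $U$ is built from the kernel and the initial condition alone, and the habitat enters through $L$. Our main result says that the sign of $\Psi_R$ decides whether a point is invaded.

\begin{theorem}\label{thm:all}
Let \eqref{A1}--\eqref{A5} hold and $Gu\geq0$. For each $\eps>0$ there exists $R_\eps$ such that, for all $R\geq R_\eps$,
\begin{align}
&\liminf_{t\to\infty}\ \inf\{u(x,t):\Psi_R(x,t)\geq\eps t\}>0,\label{eq:in}\\
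&\lim_{t\to\infty}\ \sup\{u(x,t):\Psi_R(x,t)\leq-\eps t\}=0.\label{eq:out}
\end{align}
\end{theorem}

Here $\inf\emptyset=\infty$ and $\sup\emptyset=0$.

\begin{remark}
The zone $|\Psi_R|<\eps t$ is thin. Indeed, if $\la>0$, there is $v_0$ with $L(v_0)\leq-\la/2$, see Lemma~\ref{lem:H}. By convexity of $L$, $\Psi_R(x+sv_0,t+s)\geq\Psi_R(x,t)+\la s/2$ for $R\geq|v_0|$. Hence an observer with velocity $v_0$ crosses this zone in time $O(\eps t)$. The restriction $|v|\leq R$ cannot be dropped, since $L$ is constant when $D=\{0\}$.
\end{remark}

\begin{remark}
Nonlocal competition may create patterns, so in general $u$ has no limit behind the front. If a positive state attracts all uniformly positive solutions, then \eqref{eq:in} improves to convergence to this state; see Corollary~\ref{cor:conv}.
\end{remark}

For purely accelerated propagation the formula simplifies, and the sign of $G$ no longer matters.

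\begin{definition}
A function $V>0$ is \emph{flat} if for each $\delta>0$ there is $C_\delta$ such that
$|\log V(x)-\log V(x')|\leq\delta|x-x'|+C_\delta$ for all $x,x'\in\X$.
\end{definition}

By Corollary~\ref{cor:kesten}, $U$ is flat in each of the following cases: $D=\{0\}$, that is, $a$ has no exponential moments; $u_0$ is flat; $d=1$, $u_0$ is non-increasing, and $D\subset(-\infty,0]$.

\begin{theorem}\label{thm:heavy}
Let \eqref{A1}--\eqref{A5} hold, $\la>0$, and $U$ be flat. Then, with no condition on the sign of $Gu$, for each $\eps>0$,
\begin{align}
&\liminf_{t\to\infty}\ \inf\{u(x,t):U(x)\geq e^{-(\la-\eps)t}\}>0,\label{eq:in2}\\
&\lim_{t\to\infty}\ \sup\{u(x,t):U(x)\leq e^{-(\la+\eps)t}\}=0.\label{eq:out2}
\end{align}
\end{theorem}

Random habitats usually violate \eqref{A5}. For them we use a balance condition between opposite tails: for some $c_0\in(0,1]$ and $r_0>0$,
\begin{equation}\tag{A6}\label{A6}
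\int_{|y|>r_0}a(y)\,\bar a(-y)^{-c_0}\,dy<\infty,\qquad\text{where }\ \bar a(y):=\int_{B_1(y)}a(z)\,dz .
\end{equation}
It holds if, for large $|x|$, either $|x|^{-q'}\leq a(x)\leq|x|^{-q}$ with $d<q\leq q'$, or $-\log a(x)$ is comparable to $|x|^\alpha$ with $\alpha>0$. It also holds for every even kernel with a finite moment of some positive order (split $\X$ into small cubes and use H\"older's inequality).

\begin{theorem}\label{thm:random}
Let $D=\{0\}$ and \eqref{A6} hold. Let the habitat be time-independent, and let $x\mapsto(\ka(x,\cdot),m(x))$ be a jointly measurable stationary ergodic random field whose realizations are uniformly continuous in the supremum norm. Let \eqref{A1}--\eqref{A4} hold almost surely. Then $\la$ is deterministic. If $\la>0$, then, with no condition on the sign of $Gu$:
\begin{enumerate}
\item almost surely, \eqref{eq:out2} holds for all $\eps>0$;
\item for each $\beta>0$ there is a stationary random set $\mathcal A\subset\X$ with $\mathbf P(0\in\mathcal A)\geq1-\beta$ such that, almost surely, \eqref{eq:in2} holds for all $\eps>0$ with $x$ restricted to $\mathcal A$.
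\end{enumerate}
\end{theorem}

An exceptional set is needed here, because the habitat may contain arbitrarily large hostile regions.

The potential $U$ is often easy to compute. Suppose that a flat function $b$ satisfies $a*b\leq Cb$, $u_0\leq Cb$ and $b\leq C(u_0+a*u_0)$. Then $U$ is comparable to $b$ for $M>C$, and the front is $b(x)=e^{-\la t}$. For constant rates and regular tails, this is the law obtained in \cite{FT,FKT}. The next statement lists three other situations.

\begin{corollary}\label{cor:examples}
Let \eqref{A1}--\eqref{A5} hold, $\la>0$, and $u_0$ have compact support.
\begin{enumerate}
\item Let $Gu\geq0$. As $t\to\infty$, $u(tv,t)$ stays away from $0$ if $L(v)<0$, and tends to $0$ if $L(v)>0$.
\item Let $\log a(x)\sim-\phi(x)$ as $|x|\to\infty$, where $\phi$ is continuous, positive outside the origin, and positively homogeneous of degree $\alpha\in(0,1)$. Then $\log U(x)\sim-\phi^\flat(x)$, where
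\[
\phi^\flat(x):=\inf\{\phi(y_1)+\dots+\phi(y_n): n\in\N,\ y_1+\dots+y_n=x\}.
\]
Thus the invaded region in Theorem~\ref{thm:heavy} is asymptotically $t^{1/\alpha}\{\phi^\flat\leq\la\}$.
\item Let $Gu\geq0$, $d=2$, and $a(x)=c\exp(-|x_1|^\alpha-x_2^2)$ with $\alpha\in(0,1)$. At $x=(t^{1/\alpha}\xi_1,t\xi_2)$, the solution stays away from $0$ if $|\xi_1|^\alpha+L(0,\xi_2)<0$, and tends to $0$ if this sum is positive.
\end{enumerate}
\end{corollary}

The first item is the Freidlin--G\"artner formula. In the second, suppose that $d=2$ and $\phi\geq|x_1|^\alpha+|x_2|^\alpha$, with equality exactly on the axes. Then $\phi^\flat=|x_1|^\alpha+|x_2|^\alpha$. The limit shape is not convex, and off the axes it is strictly larger than the one-jump rule $a(x)=e^{-\la t}$ predicts. In the third item, linear and accelerated propagation coexist and determine one shape.

Our method is as follows. The approach of \cite{FT} rests on Kesten's bound for the convolution powers of a sub-exponential function, cf.~\cite{FKZ}. We use only the inequality $a*U\leq MU$, which holds by construction. It is preserved by translations, sums, minima and geometric averages. If a function with this property is averaged geometrically over a large ball and raised to a power $\nu<1$, then, seen from any point, it acts in the equation like an exponential $e_p$ with $p\in D$ (Proposition~\ref{prop:flat}). This gives sub- and super-solutions for the evolution over a long time step, with no eigenfunctions or correctors. The lower bound follows a simple strategy: all long jumps are made in a short initial period, after which the resulting profile grows and moves with a constant velocity.

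Several ingredients have precedents. The Hamilton--Jacobi description of fronts goes back to \cite{GF,ES}. Powers $\nu<1$ of regular radial tails were used for upper bounds in \cite{FKT,FTK}. The comparison principle is avoided in \cite{HRy,Pen} by using the linearized equation only where $u$ is small; in \cite{Pen} this is done, as here, through a Feynman--Kac formula.

We now compare with earlier results. For light tails, spreading speeds and shapes are known in periodic \cite{GF,Wei,SZ}, almost periodic \cite{Zha,LZ} and random \cite{Zla} habitats; the geometry of the shape is studied in \cite{ADR}. Acceleration by heavy tails was proved by Garnier \cite{Gar}. The front was then located by Finkelshtein and Tkachov \cite{FT}, and in \cite{FKT,BGHP,Hu}, for constant rates, KPP nonlinearities and regular tails. Periodic habitats were treated in \cite{CCR,ST} for tails of power type. Acceleration caused by the initial condition, for local diffusion on the line, was studied in \cite{HRo}, and in periodic and almost periodic habitats in \cite{Hen,LXZ}.

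To our knowledge, Theorem~\ref{thm:all} is the first propagation formula for heterogeneous habitats with no condition on the tails. Theorems~\ref{thm:heavy} and~\ref{thm:random} appear to be new even for $a(x)=ce^{-\sqrt{|x|}}$ on the line. Our precision is $o(t)$ in time, as in \cite{FT}; for power tails, \cite{CCR,Hu} are sharper. We do not treat random habitats with $D\neq\{0\}$.

\section{Assumptions and properties}\label{sec:assum}

A solution is a Borel function which satisfies the time-integrated form of \eqref{eq:main} at every point. We fix a bounded solution $u\geq 0$ and rescale it so that $u\leq1$. The mapping $G$ enters only through the Borel function $g:=Gu$. We assume:
\begin{equation}\tag{A3}\label{A3}
\begin{gathered}
0\leq u\leq1,\quad |g|\leq K,\quad\text{and for each $\eps>0$ there is $\eta>0$ such that}\\
u(x,t)+\int_{B_{1/\eta}(x)}u(y,t)\,dy\leq\eta\quad\text{implies}\quad|g(x,t)|\leq\eps .
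\end{gathered}
\end{equation}
The implication is clear in Example~\ref{ex:local}. In Example~\ref{ex:nonlocal} it follows by approximating $a^-$ in $L^1$ with bounded compactly supported functions. Next, for some $C_0,R_0>0$,
\begin{equation}\tag{A4}\label{A4}
u_0\not\equiv0,\qquad u_0\leq C_0\,\1_{B_{R_0}}*u_0 .
\end{equation}
This holds for bounded compactly supported data of positive mass, and for monotone, radially non-increasing or flat data which are not almost everywhere zero.

\begin{remark}
The proofs of the lower bounds use only $u(\cdot,0)\geq u_0$, and those of the upper bounds only $u(\cdot,0)\leq u_0$. So an initial condition may be enclosed between two functions satisfying \eqref{A4}, even without the comparison principle.
\end{remark}

By \eqref{A1}, for each $r>0$ there are $k\in\N$ and $C>0$ such that
\begin{equation}\label{eq:irred}
\1_{B_r}\leq Ca^{*k}.
\end{equation}
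Also, $\hat a$ is convex, lower semicontinuous, and grows at least exponentially. Hence, for $M\geq1$, the set $D_M:=\{\hat a\leq M\}$ is compact, convex, and contains $0$.

Let $Y$ be the compound Poisson process with rate $1$, jump density $a$, and $Y_0=0$. Let $N$ be its number of jumps in $[0,T]$. Iterating Duhamel's formula gives, for Borel $V\geq0$,
\begin{equation}\label{eq:FK}
\begin{gathered}
(S(t,t-T)V)(x)=\E\bigl[W\,V(x-Y_T)\bigr],\\
W:=\exp\Bigl(T-\int_0^Tm(x-Y_r,t-r)\,dr\Bigr)\prod_{r\leq T,\ Y_r\neq Y_{r-}}\ka(x-Y_{r-},Y_r-Y_{r-},t-r).
\end{gathered}
\end{equation}
In particular, $h_T(x,t;p)=\E[We^{p\cdot Y_T}]$. For $t\geq T$, we define $S^u$ and $W^u$ in the same way, with $m+g$ in place of $m$. Then $S^u$ is linear and positive, and
\[
u(\cdot,t)=S^u(t,s)u(\cdot,s),\qquad 0\leq s\leq t.
\]
Both $W$ and $W^u$ are at most $e^{3KT}K^N$. Both $S$ and $S^u$ satisfy
\begin{equation}\label{eq:twosided}
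e^{-2KT}\sum_{n\geq0}\frac{(T/K)^n}{n!}\,a^{*n}*V\leq S^u(t,t-T)V\leq e^{2KT}\sum_{n\geq0}\frac{(KT)^n}{n!}\,a^{*n}*V ,
\end{equation}
and therefore
\begin{equation}\label{eq:crude}
S^u(t,t-T)1\leq e^{3KT},\qquad S^u(t,t-T)V\geq e^{-2KT}\sum_{n\leq T/K}a^{*n}*V .
\end{equation}
Since $\E[z^Ne^{p\cdot Y_T}]=e^{T(z\hat a(p)-1)}$ for $z>0$, we also have
\begin{equation}\label{eq:hbounds}
K^{-1}\hat a(p)-K\leq T^{-1}\log h_T(x,t;p)\leq K\hat a(p)+K .
\end{equation}

Let $H_T^+(p)$ and $H_T^-(p)$ be the supremum and the infimum of $T^{-1}\log h_T(x,t;p)$ over $(x,t)$. The evolution property reads
\begin{equation}\label{eq:markov}
h_{T+T'}(x,t;p)=\E\bigl[We^{p\cdot Y_T}h_{T'}(x-Y_T,t-T;p)\bigr].
\end{equation}
Hence $TH_T^+$ is subadditive in $T$, and $TH_T^-$ is superadditive.

We call $(z,\tau)\in\R^{d+1}$ an \emph{$\eps$-period} if the shift $(x,t)\mapsto(x+z,t+\tau)$ changes $\ka$ and $m$ by at most $\eps$ everywhere. The habitat is \emph{almost periodic} (in Bohr's sense) if, for each $\eps>0$, the set of $\eps$-periods contains a neighborhood of the origin and meets every ball of some fixed radius.

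\begin{proposition}\label{prop:ap}
Let $p\in D$. There is $C_p$ such that, for every $\eps$-period $(z,\tau)$ with $\eps\leq1/K$,
\begin{equation}\label{eq:perturb}
|\log h_T(x+z,t+\tau;p)-\log h_T(x,t;p)|\leq C_p\,\eps T .
\end{equation}
Every almost periodic habitat satisfies \eqref{A5}.
\end{proposition}

\begin{proof}
The shift multiplies $W$ by at most $e^{\eps T+K\eps N}$. By Jensen's inequality and \eqref{eq:hbounds},
\[
\frac{\E[We^{p\cdot Y_T}e^{K\eps N}]}{h_T}\leq\Bigl(\frac{\E[We^{p\cdot Y_T}e^{N}]}{h_T}\Bigr)^{K\eps}\leq e^{C\eps T}.
\]
Applying this also to the opposite shift, we get \eqref{eq:perturb}.

Let the habitat be almost periodic. Fix $\eps$, and $r>0$ such that all $(z,0)$ with $|z|\leq r$ are $\eps$-periods. There is $R$ such that, given $(x,t)$ and $(x',t')$, some $\eps$-period moves $(x',t')$ to a point $(x'',t-s)$ with $|x''-x|\leq R$ and $1\leq s\leq R$. By \eqref{eq:markov}, \eqref{eq:twosided}, \eqref{eq:irred} and \eqref{eq:perturb}, omitting $p$,
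\[
C_\eps h_T(x,t)\geq h_{T+s}(x,t)\geq c_\eps\inf_{B_r(x'')}h_T(\cdot,t-s)\geq c_\eps e^{-2C_p\eps T}h_T(x',t').
\]
Thus $H_T^+-H_T^-\to0$. Both quantities converge by Fekete's lemma, and \eqref{A5} follows.
\end{proof}

Under \eqref{A5}, we set $H:=\infty$ outside $D$.

\begin{lemma}\label{lem:H}
Let \eqref{A5} hold.
\begin{enumerate}
\item $L$ is finite and convex, and $H(p)=\sup_v\{p\cdot v-L(v)\}$. In particular, $\inf L=-\la\geq-2K$.
\item Let $M\geq1$ and $\nu\in(0,1)$. Then $H$ is continuous on $\nu D_M$, and for each $\delta>0$ there is $T\in\N$ such that $|H_T^\pm-H|\leq\delta$ on $\nu D_M$.
\item If $M_0\leq\hat a(p)<\infty$ and $s\geq1$, then $H(sp)\geq sH(p)$.
\item If $L(v)\leq0$, then $L(2v)\leq K(M_0+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $D$ we have $H_T^-\leq H_{nT}^-\leq H\leq H_{nT}^+\leq H_T^+$ for $n\in\N$, and
\begin{equation}\label{eq:hdiff}
h_T(x,t;p)-h_T(x,t;p')\leq e^{3KT}\,\E\bigl[K^N(e^{p\cdot Y_T}-e^{p'\cdot Y_T})_+\bigr].
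\end{equation}

1) The right-hand side of \eqref{eq:hdiff} tends to $0$ as $p'\to p\in D$. So $H_T^-$, and hence $H=\sup_TH_T^-$, is lower semicontinuous on $D$. If $p'\to p\notin D$, then $H(p')\to\infty$ by \eqref{eq:hbounds}. Moreover, $H$ is convex by H\"older's inequality and superlinear by \eqref{eq:hbounds}. The claim follows by convex duality.

2) The functions $e^{p\cdot Y_T}$, $p\in\nu D_M$, are bounded in $L^{1/\nu}$ with respect to the finite measure $K^Nd\mathbb P$. Hence they are uniformly integrable, and $H_T^\pm$ are continuous on $\nu D_M$ by \eqref{eq:hdiff}. By Dini's theorem, $H^+_{n!}-H^-_{n!}\downarrow0$ uniformly on $\nu D_M$.

3) We have $\hat a(p/2)\leq\hat a(p)^{1/2}$. If $\hat a(p)\geq25K^4$, then \eqref{eq:hbounds} gives
\begin{equation}\label{eq:quarter}
H(p)>0,\qquad 4H(p/2)\leq H(p).
\end{equation}
So the convex function $s\mapsto H(sp)$ has mean slope at least $H(p)$ on $[\frac12,1]$, and hence on $[1,s]$.

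4) Here $p\cdot v\leq H(p)$ for all $p$. If $\hat a(p)\leq M_0$, then $2p\cdot v-H(p)\leq H(p)\leq K(M_0+1)$. For the other $p\in D$, \eqref{eq:quarter} gives $2p\cdot v\leq4H(p/2)\leq H(p)$.
\end{proof}

\section{Technical tools}\label{sec:tools}

In this section $M>1$ is arbitrary.

\begin{definition}
For $P>0$, let $\K(M,P)$ be the set of all Borel functions $V:\X\to(0,\infty)$ such that
\[
a*V\leq MV,\qquad |\log V(x)-\log V(x')|\leq P(1+|x-x'|),\quad x,x'\in\X .
\]
Fix a probability density $\chi\in C_c^\infty(\X)$ supported in $B_1$. For $\ell\geq1$, put $\chi_\ell:=\ell^{-d}\chi(\cdot/\ell)$ and
\[
V_{[\ell]}:=\exp(\chi_\ell*\log V).
\]
\end{definition}

The set $\K(M,P)$ contains the positive constants. It is closed under translations, positive multiples, finite sums and finite minima. The map $V\mapsto V_{[\ell]}$ preserves order and commutes with translations and positive multiples.

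\begin{lemma}\label{lem:cone}
\begin{enumerate}
\item $(1-1/M)u_0\leq U_M\leq1$, and $U_M\in\K(M,P)$ for some $P$.
\item If $V\in\K(M,P)$, then $a*V_{[\ell]}\leq MV_{[\ell]}$ and, with $C=C(\chi)$,
\begin{equation}\label{eq:moll}
|\log V_{[\ell]}-\log V|\leq2P\ell,\quad|\nabla\log V_{[\ell]}|\leq CP,\quad|\nabla^2\log V_{[\ell]}|\leq CP/\ell .
\end{equation}
If $V$ is also flat, then $\nabla\log V_{[\ell]}\to0$ uniformly as $\ell\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Clearly, $U_M\leq1$ and $U_M=(1-1/M)u_0+M^{-1}a*U_M$. By \eqref{A4}, $U_M\leq C_0\1_{B_{R_0}}*U_M$. For $|x-x'|\leq1$, \eqref{eq:irred} gives
\[
U_M(x')\leq C_0(\1_{B_{R_0+1}}*U_M)(x)\leq C(a^{*k}*U_M)(x)\leq CM^kU_M(x).
\]
In particular, $U_M>0$.

2) By Jensen's inequality,
\[
\frac{V_{[\ell]}(x-y)}{V_{[\ell]}(x)}\leq\int_\X\chi_\ell(z)\frac{V(x-z-y)}{V(x-z)}\,dz ,
\]
and integration against $a(y)\,dy$ gives the first claim. For the others, integrate $\log V(x-z)-\log V(x)$ against $\chi_\ell(z)$ and its derivatives.
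\end{proof}

The next statement takes the place of all regularity assumptions on the tails.

\begin{proposition}\label{prop:flat}
Let $P,T,r,\delta>0$ and $\nu\in(0,1)$. For all large $\ell$ the following holds. For each $V\in\K(M,P)$ and $x\in\X$ there is $p\in\nu D_M$ such that $\Phi:=(V_{[\ell]})^\nu$ satisfies
\begin{equation}\label{eq:flat}
\sup_{|y|\leq r}\Bigl|\log\frac{\Phi(x-y)}{\Phi(x)}-p\cdot y\Bigr|
+\E\Bigl[K^N\Bigl|\frac{\Phi(x-Y_T)}{\Phi(x)}-e^{p\cdot Y_T}\Bigr|\Bigr]\leq\delta .
\end{equation}
For a fixed flat $V\in\K(M,P)$, \eqref{eq:flat} holds with $p=0$ for all $x$, once $\ell$ is large.
\end{proposition}

\begin{proof}
Suppose that the claim fails for some $\ell_j\to\infty$, $V_j$ and $x_j$. Put
\[
F_j(y):=\frac{(V_j)_{[\ell_j]}(x_j-y)}{(V_j)_{[\ell_j]}(x_j)} .
\]
By \eqref{eq:moll}, along a subsequence, $\nabla\log F_j(0)$ converges to some $q$, and $\log F_j(y)\to q\cdot y$ locally uniformly. By Lemma~\ref{lem:cone}, $\int a^{*n}F_j\,dy\leq M^n$ for all $n\in\N$. Fatou's lemma, with $n=1$, gives $q\in D_M$. Moreover,
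\[
\E[K^NF_j(Y_T)]\leq\E[(KM)^N]<\infty .
\]
Since $\nu<1$, the variables $F_j(Y_T)^\nu$ are uniformly integrable with respect to $K^Nd\mathbb P$. They therefore converge to $e^{\nu q\cdot Y_T}$ in $L^1(K^Nd\mathbb P)$. So \eqref{eq:flat} holds with $p=\nu q$ for large $j$, which is a contradiction. For a fixed flat $V$, the same argument applies with $q=0$.
\end{proof}

We will also use that $a*\Phi\leq M\Phi$, by Jensen's inequality. By \eqref{eq:twosided}, this gives
\begin{equation}\label{eq:short}
S(t,s)\Phi\leq C\Phi,\qquad S^u(t,s)\Phi\leq C\Phi,\qquad 0\leq t-s\leq T,
\end{equation}
with $C=C(K,M,T)$.

\begin{corollary}\label{cor:kesten}
\begin{enumerate}
\item $U_M$ is flat if $D=\{0\}$, or if $u_0$ is flat, or if $d=1$, $u_0$ is non-increasing and $D\subset(-\infty,0]$.
\item Let $D=\{0\}$. For all $\nu\in(0,1)$ and $\delta>0$ there is $C$ such that
\[
a^{*n}*u_0\leq C(1+\delta)^n\,U_M^\nu,\qquad n\geq0 .
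\]
Consequently, for all $M,M'>1$ and $\nu\in(0,1)$, the ratio $U_{M'}/U_M^\nu$ is bounded.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:flat} with $V=U_M$ and $T=r=1$. By \eqref{eq:moll}, $\log\Phi-\nu\log U_M$ is bounded.

1) If $D=\{0\}$, then $p=0$, so $\log\Phi$ changes by at most $\delta$ over distances at most $1$. The same holds in the third case, because there $p\leq0$ and $\Phi$ is non-increasing. As $\delta$ is arbitrary, $U_M$ is flat. In the second case, $U_M$ is an average of translates of a flat function.

2) Restricting the expectation in \eqref{eq:flat} to $\{N=1\}$ gives $a*\Phi\leq(1+e\delta)\Phi$. Since $u_0\leq C\Phi$, the first bound follows by iteration. For the last claim, sum it in \eqref{eq:U} with $1+\delta<M'$.
\end{proof}

Next we show that the nonlinearity is negligible in the recent past of any point where $u$ is small.

\begin{lemma}\label{lem:small}
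Let $T,\delta>0$ and $\nu\in(0,1)$. There is $\eta\in(0,1)$ such that, whenever $t\geq T$ and $u(x,t)\leq\eta$,
\[
\E\bigl[|W^u-W|\,e^{p\cdot Y_T}\bigr]\leq\delta,\qquad p\in\nu D_M .
\]
\end{lemma}

\begin{proof}
Let $t_j\geq T$ and $u(x_j,t_j)\to0$. Fix $r\in(0,T]$. By the lower bound in \eqref{eq:twosided}, $(a^{*n}*u(\cdot,t_j-r))(x_j)\to0$ for each $n\geq0$. By \eqref{eq:irred} and dominated convergence, for each $R>0$,
\[
\E\bigl[(u+\1_{B_R}*u)(x_j-Y_r,t_j-r)\bigr]\to0 .
\]
Then \eqref{A3} shows that $g(x_j-Y_r,t_j-r)\to0$ in probability. Hence the variables
\[
I_j:=\int_0^T|g(x_j-Y_r,t_j-r)|\,dr\leq KT
\]
satisfy $\E I_j\to0$. At $(x_j,t_j)$ we have $|W^u-W|\leq e^{4KT}K^NI_j$. By H\"older's inequality, uniformly in $p\in\nu D_M$,
\[
\E\bigl[K^NI_je^{p\cdot Y_T}\bigr]\leq e^{KMT}\bigl(\E\bigl[K^NI_j^{1/(1-\nu)}\bigr]\bigr)^{1-\nu}\to0 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:step}
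Let \eqref{A5} hold, $P,R,\delta>0$ and $\nu\in(0,1)$. There exist $T,\ell\geq1$ and $\eta\in(0,1)$ with the following property. For each $V\in\K(M,P)$ and $x\in\X$ there is $p\in\nu D_M$ such that $\Phi:=(V_{[\ell]})^\nu$ satisfies
\begin{align}
&\Bigl|\log\frac{\Phi(x-Tv)}{\Phi(x)}-Tp\cdot v\Bigr|\leq\delta T,&&|v|\leq R,\label{eq:step1}\\
&\Bigl|\log\frac{(S(t,t-T)\Phi)(x)}{\Phi(x)}-TH(p)\Bigr|\leq\delta T,&&t\geq T.\label{eq:step2}
\end{align}
If $u(x,t)\leq\eta$, then \eqref{eq:step2} also holds with $S^u$ in place of $S$.
\end{proposition}

\begin{proof}
Choose $T$ by Lemma~\ref{lem:H}, item 2, with $\delta/2$. Apply Proposition~\ref{prop:flat} with $r=RT$, and Lemma~\ref{lem:small}, both with a tolerance $\delta'\leq\delta$. This gives \eqref{eq:step1}. By \eqref{eq:FK}, the ratio in \eqref{eq:step2} differs from $h_T(x,t;p)$ by at most $e^{3KT}\delta'$. For $S^u$ and $u(x,t)\leq\eta$, the difference is at most $(e^{3KT}+1)\delta'$. Since $h_T\geq e^{-KT}$, it remains to take $\delta'$ small.
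\end{proof}

For general tails and a heterogeneous habitat, Kesten's bound is replaced by the following estimate.

\begin{proposition}\label{prop:upper}
Let \eqref{A5} hold, $\delta>0$ and $\nu\in(0,1)$. There exist $R,C>0$ such that, for all $x\in\X$ and $t\geq0$,
\begin{equation}\label{eq:upper}
(S(t,0)u_0)(x)\leq Ce^{\delta t}\sup_{|v|\leq R}U_M(x-tv)^\nu e^{-tL(v)} .
\end{equation}
\end{proposition}

\begin{proof}
It suffices to obtain $4\delta$ in place of $\delta$. By Lemma~\ref{lem:H}, items 1 and 2, and compactness, there are $v_1,\dots,v_k\in\X$ such that
\begin{equation}\label{eq:finite}
H(p)\leq\max_i\{p\cdot v_i-L(v_i)\}+\delta,\qquad p\in\nu D_M .
\end{equation}
Take $R>\max_i|v_i|$, $P$ with $U_M\in\K(M,P)$, and $T,\ell$ from Proposition~\ref{prop:step}. For $j\geq0$, define
\[
V_j(x):=\sum_{n_1+\dots+n_k=j}U_M\Bigl(x-T\sum_in_iv_i\Bigr)\exp\Bigl(-\frac T\nu\sum_in_iL(v_i)\Bigr),
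\qquad \Phi_j:=\bigl((V_j)_{[\ell]}\bigr)^\nu,
\]
where the $n_i$ are non-negative integers. Then $V_j\in\K(M,P)$. For each $i$, the terms of $V_{j+1}(x)$ with $n_i\geq1$ sum to $e^{-TL(v_i)/\nu}V_j(x-Tv_i)$. Hence
\[
\Phi_{j+1}(x)\geq\max_ie^{-TL(v_i)}\Phi_j(x-Tv_i).
\]
Let $p$ correspond to $V_j$ and $x$. By \eqref{eq:step1}, \eqref{eq:finite} and \eqref{eq:step2},
\[
\Phi_{j+1}(x)\geq e^{TH(p)-2\delta T}\Phi_j(x)\geq e^{-3\delta T}\bigl(S(jT+T,jT)\Phi_j\bigr)(x).
\]
Since $u_0\leq C\Phi_0$, induction and \eqref{eq:short} give $S(t,0)u_0\leq Ce^{3\delta t}\Phi_j$ for $jT\leq t<jT+T$. Finally, by \eqref{eq:moll} and the convexity of $L$,
\[
\Phi_j(x)\leq C(j+1)^k\sup_{|v|\leq R}U_M(x-jTv)^\nu e^{-jTL(v)} .
\]
Replacing $jT$ by $t$ changes the supremum by a bounded factor, and $(j+1)^k\leq Ce^{\delta t}$.
\end{proof}

\section{Positivity behind the front}\label{sec:lower}

From now on, $M$ and $U$ are as in Definition~\ref{def:main}. The first lemma shows that the solution quickly acquires the tails of a Green potential with a large parameter $M'$.

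\begin{lemma}\label{lem:seed}
Let $\sigma\in(0,1)$ and $M':=e^{4K^2/\sigma}$. For $t>0$ and $t_0\in[\sigma t,2\sigma t]$,
\[
u(\cdot,t_0)+e^{-4Kt}\geq e^{-4K\sigma t}\,U_{M'} .
\]
\end{lemma}

\begin{proof}
The terms of $U_{M'}$ with $n>t_0/K$ sum to at most $(M')^{-t_0/K}\leq e^{-4Kt}$. By \eqref{eq:crude}, the other terms sum to at most $e^{2Kt_0}u(\cdot,t_0)$.
\end{proof}

The second lemma shows that passing from $M$ to $M'$ does not shrink the region predicted by \eqref{eq:Psi}.

\begin{lemma}\label{lem:exchange}
Let \eqref{A5} hold, $M'>1$, $\eps\in(0,1)$ and $R>0$. There is $R'$ such that, for all large $t$ and all $x$ with $\Psi_R(x,t)>2\eps t$, some $v'\in B_{R'}$ satisfies
\[
\log U_{M'}(x-tv')-tL(v')\geq\eps t .
\]
\end{lemma}

\begin{proof}
Take $v\in B_R$ such that, for $z:=x-tv$,
\begin{equation}\label{eq:ex1}
\log U(z)\geq tL(v)+2\eps t\geq-2Kt .
\end{equation}
Let $w(\cdot,s):=\sum_n\frac{s^n}{n!}a^{*n}*u_0\leq e^s$. Then
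\[
U(z)=(M-1)\int_0^\infty e^{-Ms}w(z,s)\,ds .
\]
With $b:=3K/(M-1)$, the range $s>bt$ contributes at most $e^{-3Kt}$. So, for large $t$, there is $s\in[0,bt]$ with $U(z)\leq Cte^{-Ms}w(z,s)$.

The function $w$ solves the linear equation with $\ka=1$ and $m=0$. For this habitat $H=\hat a$; let $\hat a^*\geq-1$ be its convex conjugate. Choose $\delta,\nu$ with $\delta b+3K(1-\nu)/\nu<\eps$, and apply Proposition~\ref{prop:upper} to $w$, with $M'$. We find $\xi$, in a ball independent of $x$ and $t$, such that
\[
\log U(z)\leq\nu\log U_{M'}(z-s\xi)-s\bigl(\hat a^*(\xi)+M\bigr)+\delta bt+O(\log t).
\]
Together with \eqref{eq:ex1}, this gives $\nu\log U_{M'}(z-s\xi)\geq-3Kt$ for large $t$. So replacing $\nu$ by $1$ costs at most $3Kt(1-\nu)/\nu$. Put
\[
v':=v+\frac st\,\xi,\qquad c:=\eps-\frac1t\log U_{M'}(x-tv')>0 .
\]
Then $v'$ lies in a fixed ball $B_{R'}$, and \eqref{eq:ex1} yields, for large $t$,
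\[
L(v)+\frac st\bigl(\hat a^*(\xi)+M\bigr)\leq-c .
\]
For $p\in D_M$ we have $p\cdot v\leq H(p)+L(v)$ and $p\cdot\xi\leq M+\hat a^*(\xi)$. Therefore
\begin{equation}\label{eq:ex2}
p\cdot v'\leq H(p)-c .
\end{equation}

Now let $p\in D\setminus D_M$; then $D\neq\{0\}$, so $M\geq M_0$. Since $\hat a$ is continuous on the segment $[0,p]$, there is $r>1$ with $\hat a(p/r)=M$. By \eqref{eq:ex2} for $p/r$ and Lemma~\ref{lem:H}, item 3,
\[
p\cdot v'\leq rH(p/r)-rc\leq H(p)-c .
\]
Thus \eqref{eq:ex2} holds on all of $D$. This means that $L(v')\leq-c$, as required.
\end{proof}

\begin{proposition}\label{prop:lower}
Let \eqref{A1}--\eqref{A5} hold. Then \eqref{eq:in} holds for all $\eps,R>0$, whatever the sign of $Gu$.
\end{proposition}

\begin{proof}
It suffices to treat the set $\{\Psi_R>2\eps t\}$ with $\eps\in(0,1)$. We choose the constants in the following order. Let $\sigma\in(0,\frac14)$ be small, depending only on $\eps$ and $K$, and let $\nu:=1-\sigma$. Take $M'$ from Lemma~\ref{lem:seed}, $P$ with $U':=U_{M'}\in\K(M',P)$, and $R'$ from Lemma~\ref{lem:exchange}. Take $T,\ell,\eta$ from Proposition~\ref{prop:step}, applied with $M'$, $P$, $2R'$, $\delta=\sigma$ and $\nu$.

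Let $t$ be large and $\Psi_R(x,t)>2\eps t$. By Lemma~\ref{lem:exchange}, there is $v\in B_{R'}$ with
\begin{equation}\label{eq:l1}
-tL(v)\geq\eps t-\log U'(x-tv)\geq\eps t .
\end{equation}

1. Choose $J\in\N$ with $t_0:=t-JT\in[\sigma t,2\sigma t]$, and set $t_j:=t_0+jT$. Put
\[
s:=\frac{t_0}{JT}\in(0,1),\qquad\tilde v:=(1+s)v,\qquad\gamma:=-L(\tilde v)-2\sigma,
\]
so that $JT\tilde v=tv$. By convexity, $L(\tilde v)\leq(1-s)L(v)+sL(2v)$. Hence Lemma~\ref{lem:H}, items 1 and 4, gives
\[
JT\gamma\geq-(t-2t_0)L(v)-t_0K(M_0+1)-2\sigma t\geq-tL(v)-C_K\sigma t,
\]
where $C_K$ depends only on $K$. We require $(C_K+9K)\sigma<\eps$. Then \eqref{eq:l1} yields
\begin{equation}\label{eq:l2}
\gamma>0,\qquad e^{-9K\sigma t+JT\gamma}\,U'(x-tv)^\nu\geq1 .
\end{equation}

2. For $0\leq j\leq J$, define
\[
V_j(y):=\min\bigl\{\eta,\ e^{-9K\sigma t+jT\gamma}\,U'(y-jT\tilde v)^\nu\bigr\}^{1/\nu},\qquad\Phi_j:=\bigl((V_j)_{[\ell]}\bigr)^\nu .
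\]
Then $V_j\in\K(M',P)$ and $\Phi_j\leq\eta$. We claim that
\begin{equation}\label{eq:l3}
u(\cdot,t_j)+e^{-4Kt+3KjT}\geq\Phi_j,\qquad0\leq j\leq J .
\end{equation}
By Lemma~\ref{lem:seed} and \eqref{eq:moll}, for large $t$,
\[
u(\cdot,t_0)+e^{-4Kt}\geq\bigl(e^{-4K\sigma t}U'\bigr)^\nu\bigl(e^{-4Kt}\bigr)^\sigma\geq e^{-8K\sigma t}(U')^\nu\geq\Phi_0 .
\]

Assume \eqref{eq:l3} for some $j<J$, and take $y\in\X$. If $u(y,t_{j+1})>\eta$, there is nothing to prove at $y$. Otherwise, let $p$ correspond to $V_j$ and $y$ in Proposition~\ref{prop:step}. As $\gamma>0$, we have $V_{j+1}^\nu\leq e^{T\gamma}V_j^\nu(\cdot-T\tilde v)$. By \eqref{eq:step1}, the inequality $p\cdot\tilde v-L(\tilde v)\leq H(p)$, and \eqref{eq:step2} for $S^u$,
\[
\Phi_{j+1}(y)\leq e^{T\gamma}\Phi_j(y-T\tilde v)\leq e^{TH(p)-\sigma T}\Phi_j(y)\leq\bigl(S^u(t_{j+1},t_j)\Phi_j\bigr)(y).
\]
By \eqref{eq:l3} and \eqref{eq:crude}, the last expression is at most $u(y,t_{j+1})+e^{-4Kt+3K(j+1)T}$. This proves the claim.

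3. By \eqref{eq:l2}, $V_J(x)^\nu=\eta$. Therefore \eqref{eq:l3} and \eqref{eq:moll} give
\[
u(x,t)\geq\eta e^{-2P\ell}-e^{-Kt}.
\]
Neither the constants nor the lower bound required of $t$ depend on $x$.
\end{proof}

\begin{corollary}\label{cor:conv}
Let \eqref{A1}--\eqref{A5} hold, and $Gu=\Gamma(x,t,u,a^-*u)$, where $0\leq a^-\in L^1(\X)$ and $\Gamma$ is bounded and uniformly Lipschitz in the last two variables on their range. Suppose that, for each $c\in(0,1)$, the solutions $\tilde u$ started at a time $s$ from data with values in $[c,1]$ exist globally, stay in $[0,1]$, and satisfy
\[
\sup_x|\tilde u(x,s+T)-u^*(x,s+T)|\to0,\qquad T\to\infty,
\]
uniformly in $s$ and in the data, for a fixed function $u^*$. Then $u-u^*\to0$ uniformly on $\{\Psi_R\geq\eps t\}$ as $t\to\infty$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:cone} and Proposition~\ref{prop:lower} with $\eps/2$, there are $c,\delta\in(0,1)$ with the following property. For each fixed $T$ and all large $t$, if $\Psi_R(x,t)\geq\eps t$, then $u(\cdot,t-T)\geq c$ on $B_{\delta t}(x)$. Let $\tilde u$ start at time $t-T$ from $\max\{u(\cdot,t-T),c\}$. The function $z:=|u-\tilde u|$ satisfies $\partial_tz\leq Cz+C(a+a^-)*z$ and vanishes initially on $B_{\delta t}(x)$. Iterating this inequality shows that $z(x,t)\to0$, uniformly in such $x$. Now let $T\to\infty$.
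\end{proof}

For homogeneous monostable equations with the comparison principle and stable state $1$, the attraction hypothesis holds with $u^*\equiv1$, by comparison with spatially constant solutions.

We turn to habitats without \eqref{A5}. In the rest of this section, $D=\{0\}$, $\la>0$, and the habitat is time-independent and uniformly continuous as in Theorem~\ref{thm:random}. We write $S_T:=S(T,0)$ and consider the places where the growth rate $\la$ is nearly attained:
\[
\Oa(\eps,T):=\bigl\{z\in\X:\ S_T\1_{B_1(z)}\geq e^{(\la-\eps)T}\ \text{on }B_1(z)\bigr\}.
\]

\begin{lemma}\label{lem:oasis}
Let \eqref{A6} hold. For each $\eps>0$ there is $T\in\N$ such that $\Oa(\eps,T)\neq\emptyset$.
\end{lemma}

\begin{proof}
Fix $\delta\in(0,\min\{1,\la\})$. We show that the paths which realize the growth rate can be brought back to their starting point at a small cost.

1. For $r\geq r_0$, let $\Sigma$ be the sum of $1-\log\bar a(-y)$ over the jumps $y$ of $Y$ in $[0,T]$ with $|y|>r$. Inserting $e^{c_0\Sigma}$ into \eqref{eq:FK} perturbs the generator of $S_T$ by an operator of norm at most
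\[
Ke\int_{|y|>r}a(y)\bar a(-y)^{-c_0}dy .
\]
By \eqref{A6}, this tends to $0$ as $r\to\infty$. We have $\|S_T\|\leq C_\delta e^{(\la+c_0\delta/4)T}$ for all $T$. So Duhamel's formula and Gronwall's lemma allow us to fix $r$ such that $\E[We^{c_0\Sigma}]\leq C_\delta e^{(\la+c_0\delta/2)T}$. Consequently, for every starting point,
\[
\E[W;\Sigma>\delta T]\leq C_\delta e^{(\la-c_0\delta/2)T},\qquad
\E[W;N>4KT]\leq e^{-4KT}\E[We^N]\leq1 .
\]
By subadditivity, there is $z=z(T)$ with $(S_T1)(z)\geq\frac12e^{\la T}$. By \eqref{eq:perturb} and uniform continuity, $S_T1\geq\frac12e^{(\la-c_0\delta/4)T}$ on $B_{r'}(z)$, where $r'\in(0,1)$ does not depend on $T$. Hence, for large $T\in\N$ and every starting point $x\in B_{r'}(z)$,
\begin{equation}\label{eq:o1}
\E[W;\ \Sigma\leq\delta T,\ N\leq4KT]\geq e^{(\la-\delta)T}.
\end{equation}

2. By Corollary~\ref{cor:kesten}, the function $\sum_n2^{-n-1}a^{*n}*\1_{B_1}$ is flat. So it is at least $e^{-o(T)}$ on the ball of radius $(4Kr+2)T$. Its terms with $n>\delta T$ sum to at most $2^{-\delta T}$. Thus, for large $T$,
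\begin{equation}\label{eq:o2}
\sum_{n\leq\delta T}a^{*n}*\1_{B_1(z)}\geq e^{-\delta T}\quad\text{on }B_{(4Kr+2)T}(z).
\end{equation}
Consider a path counted in \eqref{eq:o1}, with end point $x':=x-Y_T$. Let $y_1,\dots,y_k$ be its jumps longer than $r$. Then $k\leq\delta T$ and $\prod_i\bar a(-y_i)\geq e^{-\delta T}$. For any $y_i'\in B_1(-y_i)$, the point $x'-\sum_iy_i'$ lies in the ball in \eqref{eq:o2}. Therefore
\[
\sum_{n\leq2\delta T}\bigl(a^{*n}*\1_{B_1(z)}\bigr)(x')\geq e^{-2\delta T}.
\]
With $T':=\lceil2K\delta T\rceil$, \eqref{eq:crude} and \eqref{eq:o1} now give
\[
S_{T+T'}\1_{B_1(z)}\geq e^{(\la-3\delta)T-2KT'}\quad\text{on }B_{r'}(z).
\]
By \eqref{eq:twosided} and \eqref{eq:irred}, $S_1\1_{B_{r'}(z)}\geq c$ on $B_1(z)$, with $c>0$ independent of $T$. Hence $z\in\Oa(\eps,T+T'+1)$ if $\delta$ is small and $T$ is large.
\end{proof}

\begin{proposition}\label{prop:oasis}
Let $0<3\eps<\la$, $T\in\N$ and $R>0$. Then
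\[
\liminf_{t\to\infty}\ \inf\bigl\{u(x,t):\ U(x)\geq e^{-(\la-3\eps)t},\ \dist(x,\Oa(\eps,T))<R\bigr\}>0 .
\]
\end{proposition}

\begin{proof}
For such $x$, take $z\in\Oa(\eps,T)$ with $|x-z|<R$, and put $\varphi(s):=\inf_{B_1(z)}u(\cdot,s)$. By Lemma~\ref{lem:small} with $p=0$, there is $\eta\in(0,1)$, independent of $z$ and $s$, such that $S^u(s+T,s)\1_{B_1(z)}\geq e^{(\la-2\eps)T}$ at all points of $B_1(z)$ where $u(\cdot,s+T)\leq\eta$. Hence
\begin{equation}\label{eq:o3}
\varphi(s+T)\geq\min\bigl\{\eta,\ e^{(\la-2\eps)T}\varphi(s)\bigr\},\qquad s\geq0 .
\end{equation}
Let $\sigma:=\eps/(12K)$, and let $M'$ be as in Lemma~\ref{lem:seed}. By Corollary~\ref{cor:kesten}, $U_{M'}\geq cU^{1+\sigma}$. For large $t$, choose $t_0\in[\sigma t,2\sigma t]$ with $t-1-t_0\in T\N$. Since $\la\leq2K$, Lemmas~\ref{lem:seed} and~\ref{lem:cone} give
\[
\varphi(t_0)\geq c_R\,e^{-(\la-3\eps)t-6K\sigma t}-e^{-4Kt}\geq e^{-(\la-3\eps)t-7K\sigma t}.
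\]
Iterating \eqref{eq:o3}, we get $\varphi(t-1)\geq\min\{\eta,e^{(\eps-11K\sigma)t-2K}\}=\eta$. Finally, $u(x,t)\geq c_R'\,\varphi(t-1)$ by \eqref{eq:twosided} and \eqref{eq:irred}.
\end{proof}

\section{Convergence to zero}\label{sec:upper}

If $Gu\geq0$, the solution lies below the linearized one and Proposition~\ref{prop:upper} applies. If $U$ is flat, this sign condition can be dropped.

\begin{proposition}\label{prop:nonkpp}
Let \eqref{A1}--\eqref{A4} hold, $\la>0$, and $U$ be flat. For all $\delta>0$ and $\nu\in(0,1)$ there is $C$ such that
\[
u(x,t)\leq Ce^{(\la+\delta)t}\,U(x)^\nu,\qquad x\in\X,\ t\geq0 .
\]
In particular, \eqref{eq:out2} holds for each $\eps>0$.
\end{proposition}

\begin{proof}
Choose $T$ so large that $h_T(x,t;0)+2\leq\mu:=e^{(\la+\delta)T}$ for all $x,t$. By Lemma~\ref{lem:small}, there is $\eta\in(0,1)$ such that, for $t\geq T$,
\begin{equation}\label{eq:n1}
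u(x,t)\leq\eta\quad\text{implies}\quad\bigl(S^u(t,t-T)1\bigr)(x)\leq\mu-1 .
\end{equation}
Set $z_0:=\eta/(e^{3KT}+1)$. Let $f(z):=z\omega(z)$, where $\omega=1$ on $[0,z_0]$, $\omega=1/z_0$ on $[\mu z_0,\infty)$, and $\omega$ is affine in between. Then $z\leq f(z)\leq z/z_0$, and $f$ has a finite Lipschitz constant $A$. By Proposition~\ref{prop:flat}, we can choose $\ell$ such that $\Phi:=(U_{[\ell]})^\nu$ satisfies
\[
Ae^{3KT}\,\E\Bigl[K^N\Bigl|\frac{\Phi(x-Y_T)}{\Phi(x)}-1\Bigr|\Bigr]\leq1,\qquad x\in\X .
\]
Take $C_1$ with $u_0\leq C_1\Phi$. We prove by induction that $u(\cdot,jT)\leq f(C_1\mu^j\Phi)$ for all $j\geq0$.

This is clear for $j=0$. Assume it for $j$, fix $x$, and put $z:=C_1\mu^j\Phi(x)$ and $t:=jT+T$. If $z>z_0$, then $f(\mu z)\geq1\geq u(x,t)$. If $z\leq z_0$, then $f(z')\leq z+A|z'-z|$ for all $z'\geq0$. So \eqref{eq:FK} for $S^u$ gives
\[
u(x,t)\leq z\Bigl(\bigl(S^u(t,t-T)1\bigr)(x)+1\Bigr).
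\]
By \eqref{eq:crude}, the right-hand side is at most $\eta$. Hence \eqref{eq:n1} applies, and the same inequality now gives $u(x,t)\leq\mu z\leq f(\mu z)$. This completes the induction.

Thus $u(\cdot,jT)\leq C\mu^j\Phi$. The intermediate times are covered by \eqref{eq:short}, and $\Phi\leq CU^\nu$ by \eqref{eq:moll}. For \eqref{eq:out2}, choose $\delta$ and $\nu$ with $\la+\delta<\nu(\la+\eps)$.
\end{proof}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Proposition~\ref{prop:lower} gives \eqref{eq:in}. Choose $\nu\in(0,1)$ and $\delta>0$ with $\delta+2K(1-\nu)<\nu\eps$, and let $R_\eps$ be the radius given by Proposition~\ref{prop:upper}. Since $g\geq0$, we have $u(\cdot,t)\leq S(t,0)u_0$. As $-L\leq2K$, \eqref{eq:upper} gives, for $R\geq R_\eps$,
\[
u(x,t)\leq C\exp\bigl(\delta t+2K(1-\nu)t+\nu\Psi_R(x,t)\bigr).
\]
This implies \eqref{eq:out}.
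\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
Proposition~\ref{prop:nonkpp} gives \eqref{eq:out2}. By Lemma~\ref{lem:H}, there is $v$ with $L(v)\leq-\la+\eps/3$. By flatness, $\log U(x-tv)\geq\log U(x)-\eps t/3$ for all $x$, once $t$ is large. So $U(x)\geq e^{-(\la-\eps)t}$ implies $\Psi_R(x,t)\geq\eps t/3$ for $R>|v|$. Now \eqref{eq:in2} follows from Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The random variable $\la$ is invariant under translations of the habitat, so it is almost surely constant. By Corollary~\ref{cor:kesten}, $U$ is flat, and item 1 follows from Proposition~\ref{prop:nonkpp}.

By \eqref{eq:FK}, $(S_T\1_{B_1(z)})(x)$ is continuous in $(x,z)$ on $\{|x-z|\leq1\}$. Hence $\Oa(\eps,T)$ is a stationary random closed set. Let $\eps_k:=\la/(k+3)$, $k\in\N$. By Lemma~\ref{lem:oasis} and ergodicity, there is a deterministic $T_k\in\N$ such that $\Oa_k:=\Oa(\eps_k,T_k)$ is almost surely non-empty. Choose $R_k$ with $\mathbf P(\dist(0,\Oa_k)\geq R_k)\leq2^{-k}\beta$, and set
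\[
\mathcal A:=\bigcap_{k\geq1}\{x:\dist(x,\Oa_k)<R_k\}.
\]
Then $\mathbf P(0\in\mathcal A)\geq1-\beta$, and item 2 follows from Proposition~\ref{prop:oasis}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
We use two observations. First, if $V>0$ is continuous and $a*V\leq CV$, then $U_{M'}/V$ is bounded for $M'>\max\{1,C\}$, because $u_0/V$ is bounded. Second, by Lemma~\ref{lem:cone},
\begin{equation}\label{eq:chain}
U(x)\geq M^{-1}(a*U)(x)\geq c\,\bar a(y)\,U(x-y),\qquad x,y\in\X .
\end{equation}

1) If $L(v)<0$, use $\Psi_R(tv,t)\geq\log U(0)-tL(v)$ for $R\geq|v|$. If $L(v)>0$, take $p\in D$ with $p\cdot v>H(p)$. Since $u_0\leq Ce_p$, \eqref{A5} gives $u(tv,t)\leq e^{-t(p\cdot v-H(p))+o(t)}$.

2) Here $D=\{0\}$. The function $\phi^\flat$ is subadditive and homogeneous of degree $\alpha$, and $c|x|^\alpha\leq\phi^\flat\leq\phi$. In particular, it is continuous. For $s\in(0,1)$, the function $V=e^{-s\phi^\flat}$ satisfies $a*V\leq V\int ae^{s\phi}\,dy$, and the integral is finite. The first observation and Corollary~\ref{cor:kesten} give $\log U\leq-(1-o(1))\phi^\flat$.

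Conversely, fix a unit vector $\xi$, a number $\delta>0$, and non-zero $y_1,\dots,y_n$ with sum $\xi$ and $\sum_i\phi(y_i)<\phi^\flat(\xi)+\delta$. If $x/|x|$ is close to $\xi$, add $x/|x|-\xi$ to $y_1$ and apply \eqref{eq:chain} successively with the vectors $|x|y_i$. This gives $\log U(x)\geq-\phi^\flat(x)-2\delta|x|^\alpha$ for large $|x|$. Compactness of the unit sphere finishes the proof of this item.

3) Here $D=\{0\}\times\R$. By \eqref{eq:chain}, $U(x_1,0)\geq ce^{-|x_1|^\alpha}$. The choice $v=(0,\xi_2)$ in \eqref{eq:Psi} gives $\Psi_R(x,t)\geq-t\bigl(|\xi_1|^\alpha+L(0,\xi_2)\bigr)-C$, which proves the first claim.

If the sum is positive, choose $s\in(0,1)$ and $q\in\R$ with
\[
2\eps:=s|\xi_1|^\alpha+q\xi_2-H(0,q)>0 .
\]
The function $V(x)=e^{-s|x_1|^\alpha-qx_2}$ satisfies $a*V\leq CV$, so $U/V$ is bounded if $M$ is chosen large. Since $qv_2-L(v)\leq H(0,q)$, we get $\Psi_R(x,t)\leq-2\eps t+(Rt)^\alpha+C$ for every $R$. Now \eqref{eq:out} applies.
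\end{proof}

\end{document}
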